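\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{c-Ind}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ov}{\overline}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{The image of compact induction in parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a non archimedean local field of residual characteristic $p$, let $K$ be a special parahoric subgroup, and let $V$ be an irreducible representation of $K$ in characteristic $p$. The natural intertwiner from $\ind_K^GV$ to a parabolically induced representation is known to become bijective after a localisation, if $V$ is regular enough. We determine the image of the localised intertwiner for every $V$ and every parabolic subgroup. When $\dim V=1$ we also remove the localisation. If the residue field has at least $4$ elements, the image is determined by the Levi subgroups of semisimple rank one. If it is large enough, $\ind_K^GV$ begins an exact sequence of parabolically induced representations, and the universal spherical module of a split group with connected centre is free over its Hecke algebra. Two examples, in which $\ind_K^GV$ is not flat over its Hecke algebra, show that the hypotheses on $V$ and on the residue field cannot be dropped.
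\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non archimedean local field, with residue field $k$ of characteristic $p$ and cardinality $q$. Let $G$ be the group of $F$-points of a connected reductive $F$-group, and let $C$ be an algebraically closed field of characteristic $p$. We fix a minimal parabolic subgroup $B=ZU$, with set of simple roots $\Delta$ and Weyl group $W$, and a special parahoric subgroup $K$ in good position. For a subgroup $H$ of $G$ we put $H_0=H\cap K$.

Let $V$ be a \emph{weight}, that is, an irreducible smooth $C$-representation of $K$. Let $P=MN\supset B$ be the parabolic subgroup attached to $\Delta_M\subset\Delta$. Henniart and Vign\'eras \cite{HV2}, extending work of Herzig \cite{Her}, studied a canonical embedding
$$I_0:\ \ind_K^GV\to \Ind_P^G(\ind_{M_0}^MV_{N_0})$$
and its localisation along the Satake homomorphism,
$$\Theta:\ \cH(M,M_0,V_{N_0})\otimes_{\cH(G,K,V)}\ind_K^GV\to \Ind_P^G(\ind_{M_0}^MV_{N_0})\ .$$
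They proved that $\Theta$ is injective, and that it is bijective when $V$ is $M$-coregular. We determine the image of $\Theta$ with no hypothesis on $V$, and then we turn to $I_0$ itself.

The group $Z_0$ acts on the line $V_{U_0}$ by a character $\psi$. All the representations above embed in $\cX=\Ind_B^G(\ind_{Z_0}^Z\psi)$, which is the space of smooth compactly supported functions $f:U\backslash G\to C$ with $f(zg)=\psi(z)f(g)$ for $z\in Z_0$. The stabiliser of the kernel of $V\to V_{U_0}$ defines a subset $\Delta(V)$ of $\Delta$, and $M$-coregularity means $\Delta(V)\subset\Delta_M$. For $\alpha\in\Delta$ let $M'_\alpha$ be the group generated by the root groups $U_{\pm\alpha}$. Let $\Delta'(V)$ be the set of $\alpha\in\Delta(V)$ such that $\psi$ is trivial on $Z_0\cap M'_\alpha$. Our main result is the following.

\begin{theorem}(Theorem \ref{main})
An element $f$ of $\Ind_P^G(\ind_{M_0}^MV_{N_0})$ lies in the image of $\Theta$ if and only if, for every $\alpha\in\Delta'(V)-\Delta_M$, the function
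$$g\mapsto\sum_{a\in (Z_0\cap M'_\alpha)\backslash(Z\cap M'_\alpha)}f(ag)$$
is left invariant by $M'_\alpha$.
\end{theorem}

\begin{corollary}(Corollary \ref{surj})
$\Theta$ is surjective if and only if $\Delta'(V)\subset\Delta_M$.
\end{corollary}

Theorem 1.2 of the 2011 version of \cite{HV2} asserts that surjectivity forces $\Delta(V)\subset\Delta_M$. This is correct for split groups, where $\Delta'(V)=\Delta(V)$, but not in general (Example \ref{quat}).

The closest later results are the filtration theorem of Abe, Henniart, Herzig and Vign\'eras \cite[Theorem 6]{AHHV}, and the inverse Satake theorem of Abe, Herzig and Vign\'eras \cite{AHV}. The first describes $\ind_K^GV$ after specialisation at a character of the centre of the Hecke algebra. The second describes the homomorphisms between two compact inductions; we use it, and the ``if'' part of the corollary follows from it at once.

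We prove the theorem by a double induction, which reduces it to the case where $\Delta(V)-\Delta_M$ is orthogonal to $\Delta_M$. That case is treated cell by cell in the Bruhat decomposition. This last method comes from \cite{Abe} and \cite[Chapter V]{AHHV}, where it is applied over the supersingular quotient of the centre of the Hecke algebra of $M$. For $P=B$ our theorem is close to what is proved there.

\bigskip
One would like to dispense with the localisation. For $J\subset\Delta$ let $X_J\subset\cX$ be the target of $I_0$ for the parabolic subgroup attached to $J$, so that $X_\Delta=\ind_K^GV$ and $X_\emptyset=\cX$. With $r=|\Delta|\ge1$, the inclusions between these spaces give a complex
\begin{equation}\label{cpx}
0\to X_\Delta\to\bigoplus_{|J|=r-1}X_J\to\cdots\to\bigoplus_{|J|=1}X_J\to X_\emptyset\ ,
\end{equation}
of the kind used for complex representations in \cite{Aub}, \cite{SS}. The best one could hope for is that (\ref{cpx}) is always exact. We prove two results in this direction for the least regular weights.

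\begin{theorem}(Theorem \ref{unloc})\label{introB}
Suppose that $\dim V=1$.

i. If $q\ge4$, or if the root system is simply laced, then $X_\Delta=\bigcap_{\alpha\in\Delta}X_{\{\alpha\}}$.

ii. If $q\ge r!\,|W|^r$, the sequence (\ref{cpx}) is exact.
\end{theorem}

Part i reduces the description of the image of $I_0$, for any $P$, to semisimple rank one. The theorem holds over any commutative ring. Its proof gives:

\begin{theorem}(Theorem \ref{free})
Suppose that $G$ is split with connected centre, or unramified and adjoint, and that $q\ge r!\,|W|^r$. Then $A[K\backslash G]$ is free over $A[K\backslash G/K]$ for every commutative ring $A$.
\end{theorem}

Flatness over fields of characteristic different from $p$ was conjectured by Lazarus \cite{Laz}, and proved for $GL(n)$ by Moss \cite{Moss}. In characteristic $p$, the known freeness results concern small rank \cite{BL}, \cite{BO}, \cite{GK}, or $F=\mathbb Q_p$ with $p$ at least the Coxeter number minus one (Gro\ss e-Kl\"onne \cite{GK}). Here the rank, the characteristic of $F$ and its ramification are arbitrary. As in those papers we pass to leading terms. The new point is the acyclicity of certain subcomplexes of the Tits building (Proposition \ref{key}). They lie over complexes of chambers opposite to a given one, which were studied for classical groups by Abramenko \cite{Abr}.

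In general the hope above is false.

\begin{theorem}(Propositions \ref{ex1} and \ref{ex2})
In each of the following cases, (\ref{cpx}) is not exact, $X_\Delta\ne\bigcap_\alpha X_{\{\alpha\}}$, and $\ind_K^GV$ is not flat over $\cH(G,K,V)$:

i. $G=GL(n,F)$ with $n\ge3$ divisible by $p$, $F$ arbitrary, and $V=\mathfrak{sl}_n(C)/C$;

ii. $G=PGSp(4,\mathbb F_2((t)))$ and $V$ trivial.
\end{theorem}

Gro\ss e-Kl\"onne had expressed doubts about freeness for general $V$; we know of no earlier counterexample. Case ii shows that the rank two statement of \cite[Corollary 6.1]{GK} needs a restriction on $k$. We do not determine the image of $I_0$ when $\dim V>1$, and we do not claim that the bound $r!\,|W|^r$ is optimal.

\section{Generalities on the intertwiners}

\subsection{Notations}
Let $S$ be the maximal split torus whose centraliser is $Z$; the group $K$ is attached to a special point of the apartment of $S$. For $J\subset\Delta$ we have the parabolic subgroup $P_J=M_JN_J$, its opposite $M_J\ov N_J$, and $W_J\subset W$. We put $\ov U=\ov N_\emptyset$ and $P_\alpha=P_{\{\alpha\}}$. The pro-$p$ radical of $K$ is $K_+$, and $H(k)$ is the image of $H_0$ in the finite reductive group $G(k)=K/K_+$.

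Let $v_Z:Z\to X_*(S)\otimes\mathbb R$ be the valuation homomorphism, and write $\langle\alpha,z\rangle$ for $\langle\alpha,v_Z(z)\rangle$. We call $z$ \emph{$J$-dominant} if $\langle\alpha,z\rangle\ge0$ for $\alpha\in J$, and \emph{dominant} if this holds for $J=\Delta$. A dominant $z$ satisfies $zU_0z^{-1}\subset U_0$ and $z^{-1}\ov U_0z\subset\ov U_0$.

We use the following facts on weights \cite[III.9, III.10]{AHHV}. A weight $V$ is determined by its parameter $(\psi,\Delta(V))$, where $P_{\Delta(V)}(k)$ is the stabiliser of the kernel of $V\to V_{U_0}$. If $\Delta(V)$ is replaced by any subset, one gets the parameter of another weight. The space $V_J$ of $N_{J,0}$-coinvariants is the weight of $M_{J,0}$ with parameter $(\psi,\Delta(V)\cap J)$. The line $V^{\ov U_0}$ maps isomorphically onto $V_\emptyset$. We identify $V_\emptyset$ with $C$, and denote by $v\mapsto\ov v$ the quotient maps $V_J\to V_{J'}$ for $J'\subset J$.

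\subsection{The intertwiners}\label{int}
Put $\sigma_J(V)=\ind_{M_{J,0}}^{M_J}V_J$ and $X_J(V)=\Ind_{P_J}^G\sigma_J(V)$. We see $X_J(V)$ as the space of smooth functions $f:N_J\backslash G\to V_J$ with compact support such that $f(mg)=mf(g)$ for $m\in M_{J,0}$. In particular $X_\emptyset(V)=\cX$. For $J'\subset J$ define $I_{J',J}:X_J(V)\to X_{J'}(V)$ by
$$I_{J',J}f(g)=\sum_{n\in(N_{J'}\cap M_{J,0})\backslash(N_{J'}\cap M_J)}\ov{f(ng)}\ .$$
For $J=\Delta$ this is $I_0$. These maps are transitive and injective (\cite{HV2}; see also Lemma \ref{tri}). We use them to consider each $X_J(V)$ as a subspace of $\cX$, and each $\sigma_J(V)$ as a space of $C$-valued functions on $M_J$. Thus $f\in\cX$ lies in $X_J(V)$ if and only if $m\mapsto f(mg)$ lies in $\sigma_J(V)$ for all $g\in G$. These spaces depend only on $\psi$ and $\Delta(V)\cap J$.

Let $[1,v]\in\ind_K^GV$ be the function supported on $K$ with value $v$ at $1$. Its image in $\cX$ is supported on $UK$ and takes the value $\ov{xv}$ at $x\in K$. For $J'\subset J$, restriction of functions to $M_{J'}$ maps $\sigma_J(V)$ \emph{onto} $\sigma_{J'}(V)$, because it is $M_{J'}$-equivariant and sends $[1,v]$ to $[1,\ov v]$.

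\subsection{Hecke operators}
Let $Z_\psi$ be the stabiliser of $\psi$ in $Z$. For $z\in Z_\psi$ define an automorphism $\tau_z$ of $\cX$ by $\tau_zf(g)=f(z^{-1}g)$. Let $\cH_J$ be the algebra spanned by the $\tau_z$ with $z$ $J$-dominant.

The group $(Z\cap M'_\alpha)/(Z_0\cap M'_\alpha)$ is infinite cyclic. Let $a_\alpha$ lift the generator for which $v_Z(a_\alpha)$ is a negative multiple of $\alpha^\vee$. If $\alpha\in\Delta'(V)$, then $a_\alpha\in Z_\psi$ and $\tau_\alpha:=\tau_{a_\alpha}$ commutes with all the $\tau_z$ \cite[III.16]{AHHV}. If moreover $\alpha\notin J$, then $\tau_\alpha\in\cH_J$.

We recall the three results on which the main theorem rests.

\begin{proposition}\label{known}
i. \cite{HV1}, \cite{HV2} The Satake homomorphism identifies $\cH(M_J,M_{J,0},V_J)$ with $\cH_J$, compatibly with the actions on $X_J(V)\subset\cX$. So the image of $\Theta$ for $P=P_J$ is
$$Y_J(V):=\cH_J\cdot X_\Delta(V)\subset X_J(V)\ .$$

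ii. \cite{HV2} If $\Delta(V)\subset J$, then $Y_J(V)=X_J(V)$.

iii. \cite[Theorem 1.1]{AHV} Let $\alpha\in\Delta(V)$ and let $V'$ have parameter $(\psi,\Delta(V)-\{\alpha\})$. Put $\pi_\alpha=1-\tau_\alpha$ if $\alpha\in\Delta'(V)$, and $\pi_\alpha=1$ otherwise. If $z\in Z_\psi$ is dominant and $\langle\alpha,z\rangle>0$, there is an intertwiner $\ind_K^GV'\to\ind_K^GV$ with Satake transform $\tau_z\pi_\alpha$. Hence $\tau_z\pi_\alpha X_\Delta(V')\subset X_\Delta(V)$.
\end{proposition}

In iii, suppose that $\alpha\notin J$, and take $z\in S$ dominant with $\langle\alpha,z\rangle>0$ and orthogonal to $J$. Then $\tau_z$ is central and invertible in $\cH_J$, so
\begin{equation}\label{cw}
\pi_\alpha Y_J(V')\subset Y_J(V)\ .
\end{equation}

\section{Main theorem}

For $\alpha\in\Delta'(V)$ and $f\in\cX$ put
$$\Sigma_\alpha f=\sum_{n\in\mathbb Z}\tau_\alpha^nf\ .$$
The sum is finite at each point, and it is the function considered in the introduction. Let $\cX^\alpha$ be the space of $f\in\cX$ such that $\Sigma_\alpha f$ is left invariant by $M'_\alpha$. It is stable by $G$, and by the $\tau_z$ because $Z$ normalises $M'_\alpha$. Put
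$$Y'_J(V)=X_J(V)\cap\bigcap_{\alpha\in\Delta'(V)-J}\cX^\alpha\ .$$

\begin{theorem}\label{main}
For every weight $V$ and every $J\subset\Delta$ we have $Y_J(V)=Y'_J(V)$.
\end{theorem}

We need two lemmas. The first one, applied with $J=\Delta$, shows that $Y_J(V)\subset Y'_J(V)$ for all $J$.

\begin{lemma}\label{nec}
If $\alpha\in\Delta'(V)\cap J$, then $X_J(V)\subset\cX^\alpha$.
\end{lemma}

\begin{proof}
The condition involves only the functions $m\mapsto f(mg)$ on $M_J$. So we may assume $J=\Delta$, and then $f=[1,v]$. Let $K'$ be the group generated by the pro-$p$ groups $U_0$ and $U_{-\alpha}\cap K$. As $\alpha\in\Delta(V)$, the group $K'$ acts on the line $V_\emptyset$, and it does so trivially. Hence $f(bx'x)=f(bx)$ for $b\in B$, $x'\in K'$, $x\in K$, and the same holds for $\Sigma_\alpha f$.

The group $H=M'_\alpha N_{\{\alpha\}}$ contains $K'$ and is normalised by $B$. We have $P_\alpha\cap K=Z_0K'$, so $P_\alpha=BK'$ and $H=(H\cap B)K'$. Moreover $\Sigma_\alpha f$ is left invariant by $H\cap B=(Z\cap M'_\alpha)U$. For $h\in H$, $b\in B$ and $x\in K$, write $hb=b'bx'$ with $b'\in H\cap B$ and $x'\in K'$. Then $\Sigma_\alpha f(hbx)=\Sigma_\alpha f(bx'x)=\Sigma_\alpha f(bx)$.
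\end{proof}

The operators $\tau_\alpha$ and $\Sigma_\alpha$ also make sense on $\sigma_J(V)$, by the same formulas.

\begin{lemma}\label{div}
Let $E\subset\Delta'(V)-J$, and let $\phi\in\sigma_J(V)$ satisfy $\Sigma_\alpha\phi=0$ for all $\alpha\in E$. Then $\phi=\prod_{\alpha\in E}(1-\tau_\alpha)\phi'$ for a unique $\phi'\in\sigma_J(V)$.
\end{lemma}

\begin{proof}
Let $d(m)$ be the valuation of the determinant of $m\in M_J$ acting on the Lie algebra of $N_J$. Decomposing functions according to the value of $d$ defines a $\mathbb Z$-grading of $\sigma_J(V)$. For $\alpha\in E$ the operator $\tau_\alpha$ preserves $\sigma_J(V)$, is injective, and is homogeneous of degree $d(a_\alpha)\ne0$. This gives uniqueness. The function
$$\phi_1=\sum_{n\ge0}\tau_\alpha^n\phi=-\sum_{n<0}\tau_\alpha^n\phi$$
has finitely many homogeneous components, each of them in $\sigma_J(V)$. So $\phi_1\in\sigma_J(V)$, and $(1-\tau_\alpha)\phi_1=\phi$.

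For $\beta\in E-\{\alpha\}$ the function $\Sigma_\beta\phi_1$ is fixed by $\tau_\alpha$. It vanishes at $a_\alpha^nm$ for $m$ fixed and $n$ large, because $v_Z(a_\alpha)$ and $v_Z(a_\beta)$ are linearly independent. So it is zero, and we conclude by induction on $|E|$.
\end{proof}

\begin{proposition}\label{orth}
Theorem \ref{main} holds if every root in $D=\Delta(V)-J$ belongs to $\Delta'(V)$ and is orthogonal to $J$.
\end{proposition}

\begin{proof}
Write $P=MN$ for $P_J$. Let $w_1,w_2,\dots$ be the elements of minimal length of the cosets $W_Jw$, numbered by non-decreasing length, and put $G_i=Pw_iB$. The sets $G_1\cup\dots\cup G_i$ are closed. Let $f\in Y'_J(V)$ vanish on $G_j$ for $j<i$. We shall find $f'\in Y_J(V)$ equal to $f$ on $G_j$ for $j\le i$. As $f-f'$ lies again in $Y'_J(V)$, the proposition follows.

Let $w$ denote $w_i$, or a representative of it, and put $U_w=U\cap w^{-1}\ov Uw$. The map $(b,u)\mapsto bwu$ is a homeomorphism $P\times U_w\to G_i$. Define $f_u\in\sigma_J(V)$ by $f_u(m)=f(mwu)$. The map $u\mapsto f_u$ is locally constant with compact support. Put
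$$E=\{\alpha\in D\ |\ \ell(s_\alpha w)<\ell(w)\}\ ,\qquad \pi=\prod_{\alpha\in E}(1-\tau_\alpha)\ .$$

1) Let $\alpha\in E$, and choose a representative of $s_\alpha$ in $M'_\alpha$. As $\alpha$ is orthogonal to $J$, the group $M$ normalises $M'_\alpha$. Since $f\in\cX^\alpha$, we get
$$\Sigma_\alpha f(mwu)=\Sigma_\alpha f(ms_\alpha wu)\qquad(m\in M)\ .$$
The right side is $0$, because $Ps_\alpha wB=G_j$ for some $j<i$. By Lemma \ref{div}, $f_u=\pi\phi(u)$ for a map $\phi:U_w\to\sigma_J(V)$, which by uniqueness is locally constant with compact support.

2) Put $L=J\cup(D-E)$ and $Q=P_L$, and let $V'$ have parameter $(\psi,\Delta(V)-E)$. We have $\Delta(V')\subset L$, so Proposition \ref{known} ii gives
$$X_L(V')=Y_L(V')\subset Y_J(V')\ .$$
By the choice of $E$, the element $w$ has minimal length in $W_Lw$. Hence $Q\times U_w\to QwB$ is a homeomorphism, and $QwB$ is open in the closed set $G^*=\bigcup_{\ell(w')\le\ell(w)}Qw'B$. Moreover $G_j\subset G^*-QwB$ for $j<i$.

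The restriction $\sigma_L(V')\to\sigma_J(V')=\sigma_J(V)$ is onto. So we can lift $\phi$ to a locally constant map $U_w\to\sigma_L(V')$ with compact support. This lift defines a $Q$-equivariant function $QwB\to\sigma_L(V')$. Extend it by zero to $G^*$, and then to an element $f''$ of $\Ind_Q^G\sigma_L(V')=X_L(V')$. The last step is possible because $Q\backslash G^*$ is closed in the profinite set $Q\backslash G$. Seen in $\cX$, the function $f''$ vanishes on $G_j$ for $j<i$, and $f''(mwu)=\phi(u)(m)$.

3) Applying (\ref{cw}) once for each root of $E$, we see that $f'=\pi f''$ lies in $Y_J(V)$. It has the required values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $|J|+|\Delta(V)|$. Let $f\in Y'_J(V)$. By Proposition \ref{orth} we may assume that some $\alpha\in\Delta(V)-J$ is outside $\Delta'(V)$, or is not orthogonal to $J$. Let $V'$ have parameter $(\psi,\Delta(V)-\{\alpha\})$. Then $f\in Y'_J(V')=Y_J(V')$ by induction, so $\pi_\alpha f\in Y_J(V)$ by (\ref{cw}). If $\alpha\notin\Delta'(V)$ we are done.

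Otherwise $(1-\tau_\alpha)f\in Y_J(V)$, and there is $\beta\in J$ with $\langle\beta,a_\alpha\rangle>0$. Put $J_1=J-\{\beta\}$. Lemma \ref{nec} shows that $f\in Y'_{J_1}(V)$, which is $Y_{J_1}(V)$ by induction. So $f$ is a finite sum $\sum\tau_{z_i}f_i$ with $f_i\in X_\Delta(V)$ and $z_i$ $J_1$-dominant. For $n$ large all the $a_\alpha^nz_i$ are $J$-dominant, so $\tau_\alpha^nf\in Y_J(V)$. Therefore
$$f=\tau_\alpha^nf+(1+\tau_\alpha+\dots+\tau_\alpha^{n-1})(1-\tau_\alpha)f\ \in\ Y_J(V)\ .\qedhere$$
\end{proof}

\begin{corollary}\label{surj}
$\Theta$ is surjective if and only if $\Delta'(V)\subset\Delta_M$.
\end{corollary}

\begin{proof}
The condition is sufficient by the theorem. Let $\alpha\in\Delta'(V)-\Delta_M$, and let $v\in V$ have non-zero image in $V_\emptyset$. As $s_\alpha\notin P$, there is $f\in\Ind_P^G(\ind_{M_0}^MV_{N_0})$ with value $0$ at $1$ and value $[1,\ov v]$ at $s_\alpha$. Then $\Sigma_\alpha f(1)=0$ and $\Sigma_\alpha f(s_\alpha)\ne0$, so $f\notin\cX^\alpha$.
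\end{proof}

\begin{example}\label{quat}{\rm
Let $G=GL(2,D)$ with $D$ a quaternion division algebra over $F$, and let $K=GL(2,o_D)$ and $P=B$. Let $V=\chi\circ\det$, for an injective character $\chi$ of the multiplicative group of the residue field of $D$. Then $\Delta(V)=\Delta=\{\alpha\}$, so $V$ is not $Z$-coregular. The group $M'_\alpha$ contains $\operatorname{diag}(xyx^{-1}y^{-1},1)$ for all $x,y\in D^\times$. If $x$ is a uniformiser and $y$ is a unit, the value of $\psi$ on this element is $\chi(y)^{q-1}$, which is not always $1$. So $\Delta'(V)=\emptyset$ and $\Theta$ is bijective. (In the proof of the converse statement in the 2011 version of \cite{HV2}, the equality deduced from the surjectivity of $\xi_T$ holds only modulo $T_{\mathcal P}^\infty$-torsion.)
}\end{example}

\section{Subcomplexes of the Tits building}

The simplices of the Tits building $\cT$ of $G$ are the cosets $P_Jg$. Such a simplex has $r-|J|$ vertices, and $P_\Delta$ is the empty simplex. The group $G$ acts on the right, and the $P_Jw$ for $w\in W$ form an apartment $\cT_0$. A total order on $\Delta$ orients the simplices. We write $\Ch_\bullet$ for integral chains, graded by the number of vertices and including the empty simplex.

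As $P_J\backslash G=P_{J,0}\backslash K$, there is a reduction map from $\cT$ to the building of $G(k)$, whose fibres are the $K_+$-orbits. Let $\Omega^0$ be the set of chambers $Bu$ with $u\in\ov U_0$. Since $K_+=(K_+\cap B)(K_+\cap\ov U)$, these are the chambers whose reduction is opposite to $c=B(k)w_0$, where $w_0$ is the longest element of $W$. We shall use the following property of the building of $G(k)$.

\medskip
$(*)$ \emph{A panel lies in at least $q+1$ chambers. If one of them is opposite to $c$, then all but one are.}
\medskip

Let $\Gamma$ be an open subgroup of $K$ containing $\ov U_0$, and let $\Omega$ be the subcomplex of $\cT$ formed by the $P_J\gamma$ with $\gamma\in\Gamma$. It contains $\Omega^0$. It is stable by $K_+$, because $\Gamma K_+=K_+\Gamma\subset B\Gamma$.

\begin{proposition}\label{key}
Suppose that $q\ge r!\,|W|^r$. For every abelian group $A$, the complex of locally constant cochains on $\Omega$,
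$$0\to A\to\bigoplus_{|J|=r-1}C^\infty(P_J\backslash P_J\Gamma,A)\to\cdots\to C^\infty(B\backslash B\Gamma,A)\ ,$$
is exact.
\end{proposition}

We start from the cone construction of the Solomon--Tits theorem. The subgroups $K'\subset K_+$ which are open, normal in $K$, and satisfy $K'=(K'\cap B)(K'\cap\ov U)$ form a basis of neighbourhoods of $1$ \cite[I.2]{SS}. Fix one of them.

\begin{lemma}\label{cone}
For $g\in K$ there is a linear map $\kappa_g$, defined on the simplices $P_Jug$ with $u\in\ov U_0$ and $J\ne\emptyset$, such that $\kappa_g(P_Jug)\in\Ch_{r-|J|+1}(\cT_0ug)$ and $\partial\kappa_g+\kappa_g\partial=\mathrm{id}$. It passes to the $K'$-coinvariants.
\end{lemma}

\begin{proof}
For $J\ne\emptyset$ let $D_J\subset\cT_0$ be the union of the closed chambers $Bw$ such that $w\alpha<0$ for all $\alpha\in J$. It is an intersection of closed hemispheres defined by linearly independent roots, so it is contractible. It contains the simplex $P_J$, it is fixed pointwise by $\ov U\cap M_J$, and $D_{J'}\subset D_J$ for $J'\supset J$. By descending induction on $J$ we find chains $\kappa(P_J)$ in $D_J$ with $\partial\kappa(P_J)=P_J-\kappa(\partial P_J)$. Put $\kappa_g(P_Jug)=\kappa(P_J)ug$. This is well defined because $P_J\cap\ov U=M_J\cap\ov U$.

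Any simplex in the $K'$-orbit of $P_Jug$ has the form $P_Ju_1ug$ with $u_1\in K'\cap\ov U$. Its image $\kappa(P_J)u_1ug$ is a $K'$-translate of $\kappa(P_J)ug$, whence the last assertion.
\end{proof}

Call $g\in K$ \emph{good} for a chamber $\omega$ of $\Omega$ if $\omega=Bug$ with $u\in\ov U_0$ and $\cT_0ug\subset\Omega$.

\begin{lemma}\label{good}
For the Haar measure of mass $1$ on $K$, the elements which are not good for a given chamber $\omega$ of $\Omega$ form a set of measure less than $|W|^2/q$.
\end{lemma}

\begin{proof}
Translating by $\Gamma$, we may assume $\omega=B$. Then $\omega\in B\ov U_0g$ means $g\in\ov U_0B_0$. The complement of $\ov U_0B_0$ has measure at most $(|W|-1)/q$, because the big Bruhat cell of $G(k)$ is at least $q$ times larger than any other cell.

For $g=u^{-1}b$ with $u\in\ov U_0$ and $b\in B_0$, the apartment to consider is $\cT_0b$. When $g$ is uniformly distributed in $\ov U_0B_0$, the reduction of $Bwb$ is uniformly distributed in $B(k)\backslash B(k)wB(k)$. So it is distributed as the end of a random gallery of a fixed reduced type for $w$, starting at $B(k)$, in which each new chamber is chosen uniformly among the other chambers on the prescribed panel. By $(*)$, the probability that $Bwb\notin\Omega^0$ is at most $\ell(w)/q$. Finally $|W|-1+\sum_w\ell(w)<|W|^2$.
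\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $E_\bullet$ be the complex of $K'$-coinvariants of $\Ch_\bullet(\Omega)$. It is free on the $K'$-orbits of simplices. The complex of the proposition is the union of the complexes $\Hom(E_\bullet,A)$ as $K'$ varies. So it suffices to construct maps $h:E_j\to E_{j+1}$, for $0\le j\le r-1$, with $\partial h+h\partial=\mathrm{id}$.

We do so by induction on $j$, in such a way that for each orbit $\sigma$ in degree $j$, the chain $h(\sigma)$ is represented by a combination of faces of at most $n_j=(j+1)!\,|W|^j$ chambers of $\Omega$. For $j=0$ take any vertex. For $j\ge1$, the chain $\zeta=\sigma-h(\partial\sigma)$ is a cycle, represented by faces of at most
$$1+jn_{j-1}\le(j+1)!\,|W|^{j-1}\le q/|W|^2$$
chambers of $\Omega$. By Lemma \ref{good}, some $g$ is good for all these chambers. Then $h(\sigma):=\kappa_g(\zeta)$ lies in $E_{j+1}$ and has boundary $\zeta$. Each chamber has been replaced by at most $|W|$ chambers, so the bound $n_j$ holds.
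\end{proof}

Connectedness requires much less. Consider the condition

\medskip
(G) \emph{The group $\ov U(k)$ is generated by the $U_{-\alpha}(k)$, $\alpha\in\Delta$.}
\medskip

\noindent It says that the chambers opposite to $c$ form a gallery-connected set. This is true unless some residue of rank two is the building of $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$ (\cite[Chapter II, \S2]{Abr}, \cite{MR}). So (G) holds if $q\ge4$, or if the root system is simply laced.

\begin{lemma}\label{gen}
If (G) holds, then $\ov U_0$ is generated by the $\ov U_0\cap P_\alpha$, $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
The subgroup $H$ which they generate consists of the $u\in\ov U_0$ such that $Bu$ is joined to $B$ by a gallery in $\Omega^0$. It maps onto $\ov U(k)$, so we must show that it contains every $u\in\ov U\cap K_+$.

By $(*)$ we can build, step by step, a minimal gallery of length $\ell(w_0)$ starting at $B(k)$, all of whose chambers are opposite to $c$. It lifts to a gallery $(Bw_ib)_i$ in $\Omega^0$ from $B$ to $Bw_0b$, with $b\in B_0$ and $w_i\in W$. Write $Bu=B(bub^{-1})b=Bu_1b$ with $u_1\in\ov U\cap K_+$. The gallery $(Bw_iu_1b)_i$ has the same reduction, so it lies in $\Omega^0$. It joins $Bu$ to $Bw_0u_1b=Bw_0b$.
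\end{proof}

\section{The intertwiner before localisation}

In this chapter $V$ is a weight, or else a \emph{character}. By this we mean that $V$ is a commutative ring $A$ on which $K$ acts by a smooth character $\epsilon$ trivial on $U_0$. Weights of dimension $1$ are characters. The spaces $X_J=X_J(V)$ and the maps $I_{J',J}$ are defined as in \S\ref{int}.

\subsection{Leading terms}
The group $\Lambda=Z/Z_0$ is abelian and finitely generated. Choose representatives $z_\mu$ of its elements, with $z_0=1$. Let $|\mu|$ be the length of $v_Z(\mu)$ for a $W$-invariant euclidean norm; only finitely many $\mu$ have bounded length. Let $\hgt(\mu)$ be the sum of the $\langle\gamma,\mu\rangle$ over the positive roots $\gamma$.

We use the following standard facts (\cite[4.4.3, 4.4.4]{BT}, \cite[\S6]{HV1}). The group $M_J$ is the disjoint union of the $M_{J,0}z_\mu M_{J,0}$ for $\mu$ $J$-dominant. If $uz_\nu$ lies in this double coset, with $u\in U\cap M_J$, then
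\begin{equation}\label{BT}
|\nu|\le|\mu|\ ,\quad\hbox{and either }\hgt(\nu)<\hgt(\mu)\ ,\hbox{ or }\nu=\mu\hbox{ and }u\in U_0\ .
\end{equation}
(The first inequality holds because retraction onto the apartment from a chamber at infinity does not increase distances.) For $\mu$ dominant, the group $\Gamma_\mu=K\cap z_\mu^{-1}Kz_\mu$ is generated by $Z_0$ and by its intersections with the root groups.

It follows that $X_J=\bigoplus X_J(\mu)$, over the $J$-dominant $\mu$, where $X_J(\mu)$ consists of the functions supported on $N_JM_{J,0}z_\mu K$. We speak of the \emph{component} of a function at $\mu$. The map $f\mapsto(x\mapsto f(z_\mu x))$ identifies $X_J(\mu)$ with the representation of $K$ smoothly induced from
$$Q_{J,\mu}=K\cap z_\mu^{-1}M_{J,0}N_Jz_\mu=N_{J,0}\,(M_{J,0}\cap z_\mu^{-1}M_{J,0}z_\mu)\ ,$$
which acts on $V_J$ through conjugation by $z_\mu$. We have $Q_{\Delta,\mu}=\Gamma_\mu$. If $J'\subset J$ and $\mu$ is $J$-dominant, then $Q_{J',\mu}=Q_{J,\mu}\cap P_{J'}$.

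\begin{lemma}\label{tri}
Let $J'\subset J$ and $\phi\in X_J(\mu)$. The component of $I_{J',J}\phi$ at $\mu$ is $\ov\phi$, and it is non-zero if $\phi\ne0$. The other components are at elements $\nu$ with $\hgt(\nu)<\hgt(\mu)$ and $|\nu|\le|\mu|$.
\end{lemma}

\begin{proof}
A non-zero term $\ov{\phi(nz_\nu x)}$ in the sum defining $I_{J',J}\phi(z_\nu x)$, with $x\in K$, requires $nz_\nu\in M_{J,0}z_\mu M_{J,0}$. So everything follows from (\ref{BT}), except that $\ov\phi\neq0$. This is clear for a character.

For a weight, put $H=\ov U\cap M_{J,0}$, so that $z_\mu^{-1}Hz_\mu\subset K$. If $\ov\phi=0$, the $H$-module generated by $\phi(z_\mu x)$ has image $0$ in $V_\emptyset$. So it does not contain the line $V_J^H$. As $H$ is pro-$p$, this module is $0$.
\end{proof}

In particular $I_{J',J}$ is injective, and $f$ and $I_{J',J}f$ have their non-zero components of maximal height at the same elements of $\Lambda$.

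\subsection{Exactness}

\begin{theorem}\label{unloc}
Let $V$ be a character, and suppose that $r\ge1$.

i. If (G) holds, then $X_\Delta=\bigcap_{\alpha\in\Delta}X_{\{\alpha\}}$ in $X_\emptyset$.

ii. If $q\ge r!\,|W|^r$, the sequence (\ref{cpx}) is exact.
\end{theorem}

\begin{proof}
i. Let $f\ne0$ lie in the intersection, and let $\phi\ne0$ be a component of $f\in X_\emptyset$ at some $\mu$ of maximal height. By Lemma \ref{tri}, $\mu$ is dominant, and $\phi$, seen as a function on $K$, satisfies
$$\phi(\gamma x)=\epsilon(z_\mu\gamma z_\mu^{-1})\phi(x)\qquad(\gamma\in\Gamma_\mu\cap P_\alpha,\ \alpha\in\Delta)\ .$$
The group $\Gamma_\mu$ is generated by $B_0$ and $z_\mu^{-1}\ov U_0z_\mu$, hence by the $\Gamma_\mu\cap P_\alpha$ (Lemma \ref{gen}). So $\phi\in X_\Delta(\mu)$. Subtracting $I_{\emptyset,\Delta}\phi$ from $f$ removes the component at $\mu$, and changes only components of smaller height and of length at most $|\mu|$. After finitely many such steps we reach $0$.

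ii. By Lemma \ref{tri}, the $X_J(\mu)$ with $|\mu|\le R$ form a subcomplex, and these subcomplexes exhaust (\ref{cpx}). Each of them has a finite filtration by height. The graded pieces are direct sums of the complexes
$$X^\bullet(\mu)=\bigoplus_{J\subset L}X_J(\mu)\ ,\qquad L=\{\alpha\in\Delta\ |\ \langle\alpha,\mu\rangle\ge0\}\ ,$$
in which $X_J(\mu)$ has degree $r-|J|$ and the maps are inclusions of spaces of functions on $K$, up to sign. It suffices to show that $X^\bullet(\mu)$ has cohomology only in degree $r$. This is clear if $L=\emptyset$.

In general $X^\bullet(\mu)$ is obtained from the complex $\bigoplus_{J\subset L}C^\infty(Q_{J,\mu}\backslash Q_{L,\mu},A)$ by twisting by a character of $Q_{L,\mu}$ and inducing to $K$. Both operations are exact. Put $\Gamma=M_{L,0}\cap z_\mu M_{L,0}z_\mu^{-1}$. This group contains $\ov U\cap M_{L,0}$, and conjugation by $z_\mu$ identifies $Q_{J,\mu}\backslash Q_{L,\mu}$ with $(P_J\cap\Gamma)\backslash\Gamma$. We conclude by Proposition \ref{key} for the group $M_L$.
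\end{proof}

\subsection{The universal spherical module}\label{univ}
Suppose now that
\begin{equation}\label{poly}
\Lambda=\Lambda_0\oplus\bigoplus_{\alpha\in\Delta}\mathbb Z\omega_\alpha\ ,
\end{equation}
where $\Lambda_0$ is orthogonal to all roots, $\langle\alpha,\omega_\alpha\rangle>0$, and $\langle\beta,\omega_\alpha\rangle=0$ for $\beta\in\Delta-\{\alpha\}$. This holds if $G$ is split with connected centre, or unramified and adjoint.

\begin{theorem}\label{free}
If (\ref{poly}) holds and $q\ge r!\,|W|^r$, then $A[K\backslash G]$ is free over $A[K\backslash G/K]$ for every commutative ring $A$.
\end{theorem}

\begin{proof}
Take for $V$ the trivial character, and filter $X_\Delta=A[K\backslash G]$ and the Hecke algebra by height. By Lemma \ref{tri}, the characteristic function of $Kz_\lambda K$ acts on $X_\emptyset$ as $\tau_{z_\lambda}$ plus terms of smaller height. So the graded Hecke algebra is $A[\Lambda_0][(t_\alpha)_{\alpha\in\Delta}]$, with $t_\alpha=e^{\omega_\alpha}$, and the graded module is the submodule
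$$Y=\bigoplus_{\mu\ {\rm dominant}}C^\infty(\Gamma_\mu\backslash K,A)\,e^\mu\ \subset\ C^\infty(B_0\backslash K,A)\otimes A[\Lambda]\ .$$

Let $J\subset\Delta$ and $\omega=\sum_{\alpha\notin J}\omega_\alpha$. For $\mu$ $J$-dominant and $n$ large, we have the Iwahori decomposition $\Gamma_{\mu+n\omega}=Q_{J,\mu}\cdot z_{\mu+n\omega}^{-1}\ov N_{J,0}z_{\mu+n\omega}$. These groups decrease to $Q_{J,\mu}$. Hence inverting the $t_\alpha$ for $\alpha\notin J$ transforms $Y$ into $\bigoplus_\mu X_J(\mu)$. In other words, $\bigoplus_\mu X^\bullet(\mu)$ is the augmented \v Cech complex of $Y$ for the sequence $(t_\alpha)$. We have just seen that its cohomology is concentrated in degree $r$.

Let $\mathcal K$ be the Koszul cochain complex of $(t_\alpha)$. It becomes acyclic when any $t_\alpha$ is inverted. So $\mathcal K\otimes Y$ is quasi-isomorphic to the tensor product of $\mathcal K$ with the \v Cech complex, and has no cohomology in degrees less than $r$. Equivalently, the Koszul homology of $Y$ vanishes in positive degrees.

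It suffices to prove the theorem for $A=\mathbb Z$. In each degree $\mu$, the Koszul complex of $Y$ then consists of finitely generated free abelian groups. Its higher homology vanishes, and still vanishes modulo every prime, by the above for $A=\mathbb F_\ell$. So the homogeneous components of $Y/\sum t_\alpha Y$ are free abelian groups.

Let $Y^+$ be the part of $Y$ with degrees in $\bigoplus\mathbb N\omega_\alpha$. By the graded Nakayama lemma and the vanishing of the first Koszul homology group, $Y^+$ has a homogeneous basis over $\mathbb Z[(t_\alpha)]$. It is a basis of $Y=Y^+\otimes\mathbb Z[\Lambda_0]$ over the graded Hecke algebra. The heights of dominant elements form a discrete subset of $[0,\infty)$, so this basis lifts to a basis of $X_\Delta$.
\end{proof}

\section{Two counterexamples}

We return to coefficients in $C$. In this chapter $G$ is split with connected centre, and $\omega_\alpha$ is as in \S\ref{univ}. The algebra $\cH_\Delta$ is a polynomial ring in the $t_\alpha=\tau_{z_{\omega_\alpha}}$, over a ring of Laurent polynomials.

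Suppose that $f\in\cX-X_\Delta$, and that $t_\alpha^mf$ and $t_\beta^mf$ lie in $X_\Delta$ for two distinct simple roots. Then $X_\Delta$ is not flat over $\cH_\Delta$. Indeed, flatness would make $t_\beta^m$ injective on $X_\Delta/t_\alpha^mX_\Delta$, whereas it kills the non-zero class of $t_\alpha^mf$.

\subsection{A weight of dimension greater than one}
The first example rests on the fact, familiar from the work of Ronan and Smith \cite{RS}, that a simple module of a finite reductive group need not be recovered from its sheaf on the building.

Let $G=GL(n,F)$, with $n\ge3$ divisible by $p$, and let $K=GL(n,o_F)$. Embed $k$ in $C$, and let $K$ act by conjugation on $V=\mathfrak{sl}_n(C)/C$. This is a weight, as it is the simple algebraic module with restricted highest weight equal to the highest root. The map $V\to V_\emptyset$ is the matrix entry $y\mapsto y_{n1}$, and $\Delta(V)=\Delta-\{\alpha_1,\alpha_{n-1}\}$.

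\begin{proposition}\label{ex1}
There is $f\in\cX$ which lies in $X_J$ for every $J\ne\Delta$, but not in $X_\Delta$. The module $\ind_K^GV$ is not flat over its Hecke algebra.
\end{proposition}

\begin{proof}
For $y\in\mathfrak{gl}_n(C)$, let $f_y\in X_\emptyset(0)$ be the function $x\mapsto(xyx^{-1})_{n1}$ on $K$. Let $J$ be a maximal proper subset of $\Delta$, and $\mathfrak p_J\subset\mathfrak{gl}_n(C)$ the corresponding parabolic subalgebra. The surjection $V\to\mathfrak{gl}_n(C)/\mathfrak p_J$ is $N_{J,0}$-invariant, so it identifies its target with the irreducible module $V_J$. Thus $x\mapsto xyx^{-1}\bmod\mathfrak p_J$ is an element of $X_J(0)$. By Lemma \ref{tri} its image in $\cX$ is $f_y$.

Suppose that $f_y\in X_\Delta$. Dominant elements have non-negative height, so Lemma \ref{tri} shows that $f_y$ comes from $X_\Delta(0)$. Hence $f_y=f_{y'}$ with $y'$ of trace $0$. The equality $f_{y-y'}=0$ says that every vector of $k^n$ is an eigenvector of $y-y'$. So $y-y'$ is scalar, and $y$ has trace $0$ since $p$ divides $n$. Therefore $f=f_y$ has the required properties when $y$ has non-zero trace.

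For $\alpha\in\{\alpha_1,\alpha_{n-1}\}$, Proposition \ref{known} ii gives $X_{\Delta-\{\alpha\}}=X_\Delta[t_\alpha^{-1}]$. So $t_\alpha^mf\in X_\Delta$ for these two roots and $m$ large.
\end{proof}

\subsection{A small residue field}
Let $F=\mathbb F_2((t))$ and $G=PGSp(4,F)$. Let $K$ be the standard hyperspecial subgroup and $V$ the trivial weight. Let $a$ be the short simple root and $b$ the long one.

In characteristic $2$ the subgroup $\mathfrak Z=U_{-a-b}U_{-2a-b}$ is central in $\ov U$ and has exponent $2$, and $\ov U/\mathfrak Z=U_{-a}\times U_{-b}$. The commutator subgroup of $\ov U(k)$ has order $2$, with elementary abelian quotient, while $\mathfrak Z(k)$ has order $4$. So there is a homomorphism $\eta:\ov U_0\to\ov U(k)\to\mathbb F_2\subset C$ which is non-trivial on $\mathfrak Z_0$. In particular (G) fails.

\begin{proposition}\label{ex2}
We have $X_\Delta\ne X_{\{a\}}\cap X_{\{b\}}$, and $C[K\backslash G]$ is not flat over $C[K\backslash G/K]$.
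\end{proposition}

\begin{proof}
1) The orbits of $\ov U$ on $K\backslash G$ are the $Kz_\lambda\ov U$ for $\lambda\in\Lambda$, with stabilisers $\ov U_\lambda=z_\lambda^{-1}\ov U_0z_\lambda$. Let $\widetilde X_\lambda$ be the space of all $C$-valued functions on the orbit $Kz_\lambda\ov U$, let $1_\lambda$ be its constant function $1$, and put $\widetilde X=\bigoplus\widetilde X_\lambda$. A Hecke operator $T$ acts on $\widetilde X$ by convolution, commuting with $\ov U$, and maps each $\widetilde X_\lambda$ into finitely many $\widetilde X_\mu$.

Transposition exchanges $U$ and $\ov U$ and preserves each double coset of $K$. So
$$(T1_\lambda)(z_\mu)=\sum_{u\in\ov U/\ov U_0}T(z_{\mu-\lambda}u)=\sum_{u\in U_0\backslash U}T(uz_{\mu-\lambda})\ ,$$
which is the Satake transform of $T$ at $z_{\mu-\lambda}$. Hence
\begin{equation}\label{shift}
t_\gamma1_\lambda=1_{\lambda+\omega_\gamma}\qquad(\gamma=a,b)\ .
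\end{equation}

2) Consider the $1$-cocycles $\theta:\ov U\to\widetilde X$ which take values in finitely many $\widetilde X_\lambda$, and for which $u\mapsto\theta(u)(g)$ is locally constant for each $g$. Let $E$ be the space of their classes; the Hecke algebra acts on it. By Shapiro's lemma,
$$E=\bigoplus_\lambda\Hom^{\infty}(\ov U_\lambda,C)\ ,$$
where the component of $\theta$ at $\lambda$ is the locally constant homomorphism $\theta_\lambda(u)=\theta(u)(z_\lambda)$.

For $\gamma=a,b$ let $E_\gamma$ be the subspace of classes whose components factor through the projection $\ov U\to U_{-\gamma}$. Then $E_a\oplus E_b$ consists of the classes whose components vanish on $\mathfrak Z$. A locally constant homomorphism from an open subgroup of $F$ to $C$ extends to $F$. So $E_\gamma$ is spanned by the cocycles $u\mapsto\chi(u)1_\lambda$, with $\chi$ a locally constant homomorphism $\ov U\to U_{-\gamma}\to C$.

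By (\ref{shift}), $t_a$ and $t_b$ act on these classes by restriction from $\ov U_\lambda$ to $\ov U_{\lambda+\omega_a}$ and to $\ov U_{\lambda+\omega_b}$. It follows that on $E_a$ the operator $t_a$ is locally nilpotent and $t_b$ is bijective. The same holds with $a$ and $b$ exchanged.

3) We claim that for any cocycle $\theta$ as above,
\begin{equation}\label{central}
(t_\gamma\theta)_\mu(u)=\theta_{\mu-\omega_\gamma}(u)\qquad(u\in\mathfrak Z\cap\ov U_\mu)\ .
\end{equation}
Let $\phi_\lambda\in\widetilde X_\lambda$ be the components of $\theta(u)$. As $u$ is central, $(u'-1)\theta(u)=(u-1)\theta(u')$ for $u'\in\ov U$.

If $u\in\ov U_\lambda$, then $u$ acts trivially on $\widetilde X_\lambda$. So $\phi_\lambda$ is $\ov U$-invariant, equal to $\theta_\lambda(u)1_\lambda$.

If $u\notin\ov U_\lambda$, then $u$ is an involution without fixed point on the orbit, and $(1+u)\theta(u)=\theta(u^2)=0$. So $\phi_\lambda=(u-1)\phi'$ with $\phi'\in\widetilde X_\lambda$. Then $t_\gamma\phi_\lambda=(u-1)t_\gamma\phi'$ vanishes at $z_\mu$, because $u$ fixes $Kz_\mu$.

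Now (\ref{central}) follows from (\ref{shift}) and the inclusion $\ov U_\mu\subset\ov U_{\mu-\omega_\gamma}$.

4) See $\eta$ as an element of $E$, placed at $\lambda=0$. The groups $\mathfrak Z\cap\ov U_{\omega_\gamma}$ lie in $K_+$, where $\eta$ vanishes. So $t_a\eta$ and $t_b\eta$ belong to $E_a\oplus E_b$, by (\ref{central}). By 2) there are $e_a\in E_a$ and $e_b\in E_b$ such that $t_b(\eta-e_a)\in E_b$ and $t_a(\eta-e_b)\in E_a$. Then $\eta'=\eta-e_a-e_b$ satisfies $t_\gamma\eta'\in E_\gamma$ for both roots. Hence $t_a^m\eta'=t_b^m\eta'=0$ for some $m$.

Let $\theta$ be a cocycle representing $\eta'$. There are $\phi_a,\phi_b\in\widetilde X$ with $t_\gamma^m\theta(u)=(u-1)\phi_\gamma$ for all $u\in\ov U$. The function $t_b^m\phi_a-t_a^m\phi_b$ is $\ov U$-invariant, and $t_a$ is bijective on the invariants by (\ref{shift}). So, adding an invariant function to $\phi_b$, we may assume
$$t_b^m\phi_a=t_a^m\phi_b\ .$$

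5) For a compact open subgroup $\mathcal U$ of $\ov U$, let $\rho:\widetilde X\to X_\Delta$ be multiplication by the characteristic function of $KZ\mathcal U$. It is $\mathcal U$-equivariant.

Given a Hecke operator $T$ and $\lambda\in\Lambda$, we have $\rho T=T\rho$ on $\widetilde X_\lambda$ when $\mathcal U$ is large enough. To see this, write $\operatorname{supp}(T)z_\lambda$ as a finite union of cosets $Kz_{\mu_i}u_i$, and let $\mathcal U$ contain $\ov U_\lambda$, the $\ov U_{\mu_i}$ and the $u_i$. The value of a function at $Kz_\lambda u$ affects its image by $T$ only at the $Kz_{\mu_i}u_iu$. Each of these cosets, like $Kz_\lambda u$, lies in $KZ\mathcal U$ exactly when $u\in\mathcal U$.

Choose $\mathcal U\supset\ov U_0$ so that $\rho$ commutes with $t_a^m$ and $t_b^m$ on $\phi_a$, $\phi_b$ and all the $\theta(u)$. Then $t_b^m\rho\phi_a=t_a^m\rho\phi_b$ in $X_\Delta\subset\cX$. Define
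$$f=t_a^{-m}\rho\phi_a=t_b^{-m}\rho\phi_b\in\cX\ .$$
As $t_a$ is invertible in $\cH_{\{b\}}$ and $t_b$ is invertible in $\cH_{\{a\}}$, we have $f\in X_{\{a\}}\cap X_{\{b\}}$.

Suppose that $f\in X_\Delta$. For $u\in\mathcal U$ we have $t_a^m\rho\theta(u)=(u-1)\rho\phi_a=t_a^m(u-1)f$, so $\rho\theta(u)=(u-1)f$ as functions on $K\backslash G$. Evaluating at $1$, for $u\in\mathfrak Z_0$, gives $\eta(u)=0$. This contradicts the choice of $\eta$. So $f\notin X_\Delta$, while $t_a^mf$ and $t_b^mf$ lie in $X_\Delta$.
\end{proof}

\end{document}
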